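\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\FC}{FC}
\numberwithin{equation}{section}

\title{Quasi complementary systems and small bases of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-base of $[n]$ is a family of sets such that every subset of $[n]$ is a union of at most $k$ of its members. Extending a conjecture of Erd\H{o}s for $k=2$, Frein, L\'ev\^eque and Seb\H{o} conjectured that a smallest $k$-base is obtained by cutting $[n]$ into $k$ nearly equal parts and taking all their subsets. We disprove this for every $k\geq 16$. By growing a random seed one coordinate at a time, we show that for fixed large $k$ the conjecture fails for all large $n$ outside $O(\log k)$ residue classes modulo $k$. We also show that the minimum size is $(1/e+o(1))\,k2^{n/k}$ when $n/k\to\infty$ and $\log n=o(k)$.
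\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Let $1\leq k\leq n$ and write $[n]=\{1,\ldots,n\}$. A \emph{$k$-base} of $[n]$ is a family $\G$ of non-empty subsets of $[n]$ such that every $x\subseteq[n]$ is a union of at most $k$ members of $\G$. It is a \emph{$k$-generator} if these members can always be chosen pairwise disjoint. We denote the minimum sizes of a $k$-base and of a $k$-generator by $b(n,k)$ and $g(n,k)$.

One obtains a $k$-generator by cutting $[n]$ into $k$ parts whose sizes differ by at most one and taking all non-empty subsets of each part. For $n=5$ and $k=2$ this gives the ten sets
\[
1,\ 2,\ 12,\qquad 3,\ 4,\ 5,\ 34,\ 35,\ 45,\ 345.
\]
For $n=qk+r$ with $0\leq r<k$, the size of this family is
\begin{equation}
\label{eq: f}
f(n,k)=(k+r)2^q-k\ \geq\ k2^{n/k}-k,
\end{equation}
and $b(n,k)\leq g(n,k)\leq f(n,k)$. In the other direction, a $k$-base with $N$ members contains all singletons, so $N\geq k$, and it satisfies $2^n\leq\sum_{j\leq k}\binom Nj\leq(eN/k)^k$. Hence
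\begin{equation}
\label{eq: counting}
b(n,k)\geq \frac ke\,2^{n/k}.
\end{equation}

Erd\H{o}s conjectured that $b(n,2)=f(n,2)$; see F\"uredi and Katona \cite{FK}, who studied a version of the problem for sets of bounded size. Frein, L\'ev\^eque and Seb\H{o} \cite{FLS} extended the conjecture to all $k$, both for generators and for bases. The statement for bases, also recorded in \cite[Section 1]{Ellis}, is the following.

\begin{conj}[Frein, L\'ev\^eque and Seb\H{o}]
\label{conj: FLS}
For all $1\leq k\leq n$ we have $b(n,k)=f(n,k)$.
\end{conj}

The evidence so far has been in its favour. Special cases, including the range $n\leq 3k$, were treated in \cite{FLS}. Ellis \cite{Ellis} proved $g(n,k)\geq(1-o(1))k2^{n/k}$ for fixed $k$. Ellis and Sudakov \cite{ES} proved $g(n,k)=f(n,k)$ for $k=2$ and large $n$, and for every $k\geq3$ when $n$ is a sufficiently large multiple of $k$. The arguments in \cite{Ellis,ES} rely on disjointness. For bases we know of no earlier construction that improves on $f(n,k)$, and of no general lower bound that is essentially better than counting.
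\medskip

In this paper we disprove Conjecture~\ref{conj: FLS}. Our terminology follows the treatment of fully complementary partitions by Schreier-Aigner \cite{SA}. There, exact fillings of a box are shown to grow from an empty seed by maps which enlarge one direction at a time, so that they are encoded by lattice paths. When a symmetry class turns out to be too rigid, its defining condition is dropped on a thin set, which leads to the ``quasi'' classes. These two steps have analogues for fillings of the box $\{0,1\}^n$ by unions; the theorems of \cite{SA} themselves are not needed.

In Section~\ref{sec: systems} we show that the exact fillings by $k$ families all grow from the empty seed, and that the best of them gives $f(n,k)$. Each step of the growth doubles one family, so their sizes are powers of two, which is wasteful unless $k$ divides $n$. We therefore give up exactness on a bounded set of coordinates and start from a different seed. Section~\ref{sec: seeds} constructs such seeds at random. The same construction gives our first result.

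\begin{thm}
\label{thm: main}
Let $k\geq16$ and $n\geq 40k^3$. Then
\begin{equation}
\label{eq: main}
b(n,k)+k<(4n\cdot k!)^{1/k}\,2^{n/k}.
\end{equation}
In particular $b(n,k)<f(n,k)$ whenever $40k^3\leq n\leq k^k/(4\cdot k!)$, and this range contains an integer for every $k\geq 16$.
\end{thm}

For instance, the conjecture fails for $k=16$ and $n=200000$. Growing the seed removes the upper restriction on $n$ for most residues.

\begin{thm}
\label{thm: fixed}
Let $k\geq 16$ and $n\geq40k^3$. Then
\begin{equation}
\label{eq: fixed}
b(n,k)+k<(164k^3)^{1/k}\,k2^{n/k}.
\end{equation}
In particular $b(n,k)<f(n,k)$ whenever $n$ has distance at least $64\ln k$ from every multiple of $k$.
\end{thm}

Thus for fixed large $k$ the conjecture fails for a proportion $1-O(\ln k/k)$ of all $n$. In Section~\ref{sec: large k} we let $k$ grow. Here the counting bound \eqref{eq: counting} turns out to be the truth for bases, while generators stay larger by a factor of at least $e-o(1)$.

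\begin{thm}
\label{thm: asymptotic}
\leavevmode
\begin{enumerate}
\item If $n/k\to\infty$ and $(\ln n)/k\to0$, then $b(n,k)=(1/e+o(1))\,k2^{n/k}$.
\item There is an absolute constant $C$ such that $b(n,k)<f(n,k)$ whenever $Ck\leq n\leq k^k/(4\cdot k!)$.
\item We have $g(n,k)\geq(1-O(k/n))\,k2^{n/k}$, with an absolute implied constant.
\end{enumerate}
\end{thm}

Our results do not decide the case $k=2$ of Erd\H{o}s. They also leave open whether $b(n,k)=f(n,k)$ when $k$ is fixed and $n$ is a sufficiently large multiple of $k$.

\section{Complementary systems}
\label{sec: systems}

\subsection{Fully complementary systems}

A \emph{system} on $[n]$ is a tuple $\bA=(\A_1,\ldots,\A_k)$ of families of subsets of $[n]$. Its \emph{size} is $|\bA|=|\A_1|+\cdots+|\A_k|$.

\begin{defi}
A system $\bA$ is \emph{covering} if the map
\[
\A_1\times\cdots\times\A_k\to2^{[n]},\qquad(A_1,\ldots,A_k)\mapsto A_1\cup\cdots\cup A_k
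\]
is surjective, and \emph{fully complementary} if it is bijective. We write $\FC_k(n)$ for the set of fully complementary systems on $[n]$.
\end{defi}

Every family of a covering system contains the empty set, and the non-empty members of all families together form a $k$-base. Therefore
\begin{equation}
\label{eq: system to base}
b(n,k)+k\leq|\bA|\qquad\text{for every covering system $\bA$ on $[n]$.}
\end{equation}

For $1\leq j\leq k$ let $\varphi_j(\bA)$ be the system on $[n+1]$ in which $\A_j$ is replaced by
\[
\A_j\cup\{A\cup\{n+1\}:A\in\A_j\}
\]
and the other families are unchanged. The map $\varphi_j$ doubles the size of the $j$-th family. It preserves both being covering and being fully complementary. The only element of $\FC_k(0)$ is the \emph{empty seed} $(\{\emptyset\},\ldots,\{\emptyset\})$. The following is the analogue of the recursion in \cite[Section 2.2]{SA}.

\begin{prop}
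\label{prop: recursion}
For $n\geq1$, the set $\FC_k(n)$ is the disjoint union of the sets $\varphi_j(\FC_k(n-1))$ for $1\leq j\leq k$.
\end{prop}

\begin{proof}
Let $\bA\in\FC_k(n)$ and put $V_j=\{i:\{i\}\in\A_j\}$. Since every singleton is covered, the sets $V_j$ cover $[n]$. Suppose that $A\in\A_l$ contains some $i\in V_j$ with $j\neq l$. Then $A$ has two representations: we take $A$ from $\A_l$, either $\emptyset$ or $\{i\}$ from $\A_j$, and $\emptyset$ from all other families. This is impossible. Hence the $V_j$ are pairwise disjoint and $\A_l\subseteq2^{V_l}$ for all $l$. As $\bA$ is covering, we have $\A_l=2^{V_l}$. So $\bA$ lies in $\varphi_j(\FC_k(n-1))$ precisely for the index $j$ with $n\in V_j$.
\end{proof}

\begin{rem}
Iterating the proposition identifies $\FC_k(n)$ with the lattice paths in $\mathbb Z^k$ which start at the origin and consist of $n$ positive unit steps. A path ending at $(n_1,\ldots,n_k)$ gives a system of size $2^{n_1}+\cdots+2^{n_k}$. The minimum of these sizes is $f(n,k)+k$. So exact fillings cannot improve on Conjecture~\ref{conj: FLS}.
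\end{rem}

\subsection{Quasi complementary systems}

We keep the maps $\varphi_j$ and relax the condition on the starting point.

\begin{defi}
A system on $[n]$ is \emph{quasi complementary with seed $\bA$} if it is obtained from the covering system $\bA$ on $[n_0]$ by applying $n-n_0$ of the maps $\varphi_1,\ldots,\varphi_k$.
\end{defi}

In such a system, members of different families can overlap only inside $[n_0]$. Along the diagonal lattice path, any saving in the seed is passed on to all larger boxes.

\begin{lem}
\label{lem: growth}
Let $\bA$ be a covering system on $[n_0]$, and let $n\geq\max(n_0,k)$ with $n\equiv n_0\pmod k$. Then
\[
b(n,k)+k\leq 2^{(n-n_0)/k}\,|\bA|.
\]
\end{lem}

\begin{proof}
Apply $\varphi_k\circ\cdots\circ\varphi_1$ to $\bA$ exactly $(n-n_0)/k$ times. Each application doubles every family. The result is a covering system on $[n]$, and we conclude by \eqref{eq: system to base}.
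\end{proof}

\section{Random seeds}
\label{sec: seeds}

Throughout this section we assume $k\geq16$ and $n\geq40k^3$, and we put $m=n/k$.

\subsection{Unions of random sets}

Let $p=1-2^{-1/k}$ and $w(A)=p^{|A|}(1-p)^{n-|A|}$ for $A\subseteq[n]$. A \emph{$w$-set} is a random set with distribution $w$. The union of $j$ independent $w$-sets misses each element independently with probability $2^{-j/k}$. In particular, the union of $k$ of them is uniformly distributed on $2^{[n]}$. This choice of $p$ is the familiar one from Bernoulli designs in group testing; see \cite{AJS}.

Fix $x\subseteq[n]$ and a tuple $(A_1,\ldots,A_k)$ with union $x$. For $\emptyset\neq J\subsetneq[k]$, let $c_J$ be the probability that $\bigcup_{j\in J}A_j$, together with $k-|J|$ new independent $w$-sets, has union $x$. We put
\[
R_J=2^{(k-|J|)m}\,c_J
\]
and call the tuple \emph{good} if $R_J\leq1/(4^{k+1}n)$ for all these $J$.

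\begin{lem}
\label{lem: good}
Let $|x|\geq m$. Conditioned on having union $x$, a tuple of $k$ independent $w$-sets is good with probability at least $1/2$.
\end{lem}

\begin{proof}
Fix $J$ and write $t=|x|$, $\beta=1-|J|/k$, $u=2^\beta-1$ and $v=1-u$. Let $z$ be the number of elements of $x$ not covered by $\bigcup_{j\in J}A_j$. The new sets have to avoid $[n]\setminus x$ and to cover these $z$ elements. Hence $c_J=2^{-\beta(n-t)}(1-2^{-\beta})^z$, that is,
\[
R_J=(1+u)^{t-z}u^z.
\]
Under the conditioning, the elements of $x$ are independent, and each one is counted by $z$ with probability $2\cdot2^{-(1-\beta)}(1-2^{-\beta})=u$. Therefore
\[
\E\sqrt{R_J}=\big(v\sqrt{1+u}+u\sqrt{1-v}\big)^t.
\]

Squaring shows that $\sqrt{1+y}\leq1+y/2-y^2/12$ for $|y|\leq1$. Applying this with $y=u$ and $y=-v$, and using $u+v=1$, we obtain
\[
v\sqrt{1+u}+u\sqrt{1-v}\leq1-\frac{uv}{12}.
\]
We have $u\geq\beta\ln2$ and $v\geq1-\beta$, so $uv\geq(\ln2)(k-1)/k^2\geq0.6/k$. Since $t\geq n/k$, it follows that $\E\sqrt{R_J}\leq e^{-n/(20k^2)}$.

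By Markov's inequality and a union bound over $J$, the tuple fails to be good with probability at most
\[
2^k\cdot2^{k+1}\sqrt n\;e^{-n/(20k^2)}.
\]
This expression decreases in $n$ for $n\geq10k^2$. At $n=40k^3$ it equals $2\sqrt{40}\,k^{3/2}(4/e^2)^k$, which is less than $1/2$ for $k\geq16$.
\end{proof}

\subsection{Covering the box}

We use Janson's inequality in the following form \cite[Theorem 8.1.1]{AS}. Let $S$ be a random subset of a finite set, whose elements are included independently, and let $\mathcal T$ be a family of subsets of that set. Put
\[
\mu=\sum_{\tau\in\mathcal T}\PP(\tau\subseteq S),\qquad
\Delta=\sum_{\tau\neq\tau',\ \tau\cap\tau'\neq\emptyset}\PP(\tau\cup\tau'\subseteq S),
\]
where the second sum is over ordered pairs from $\mathcal T$. Then $S$ contains no member of $\mathcal T$ with probability at most $e^{-\mu+\Delta/2}$. Our use of this bound follows the pattern of the random construction of thin additive bases by Erd\H{o}s and Tetali \cite{ET}.

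To treat bases and systems together, we give the random sets labels in $[N]$ and prescribe which $k$-sets of labels may be combined.

\begin{prop}
\label{prop: cover}
Let $\HH$ be a family of $k$-subsets of $[N]$ such that
\begin{enumerate}
\item[(a)] $3n2^n\leq|\HH|\leq4n2^n$, and
\item[(b)] for $1\leq j<k$, every $j$-subset of $[N]$ lies in at most $|\HH|\,(3\cdot2^{-m})^j$ members of $\HH$.
\end{enumerate}
Then there is a set $S\subseteq[N]\times2^{[n]}$ with $|S|\leq N+2\sqrt N$ and the following property. For every $x\subseteq[n]$ with $|x|\geq m$ there are $(i_1,A_1),\ldots,(i_k,A_k)\in S$ with $\{i_1,\ldots,i_k\}\in\HH$ and $A_1\cup\cdots\cup A_k=x$.
\end{prop}

\begin{proof}
Include each pair $(i,A)$ in $S$ independently with probability $w(A)$. Then $|S|$ has mean $N$ and variance at most $N$. By Chebyshev's inequality, $|S|>N+2\sqrt N$ has probability at most $1/4$.

Fix $x$ with $|x|\geq m$. Let $\mathcal T$ consist of all sets $\tau=\{(i_1,A_1),\ldots,(i_k,A_k)\}$ such that the labels $i_1<\cdots<i_k$ form a member of $\HH$ and $(A_1,\ldots,A_k)$ is a good tuple with union $x$. Since $k$ independent $w$-sets have union $x$ with probability $2^{-n}$, Lemma~\ref{lem: good} and (a) give
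\[
\mu\geq\tfrac12|\HH|\,2^{-n}\geq\tfrac32n.
\]

Now fix $\tau\in\mathcal T$ and $\emptyset\neq J\subsetneq[k]$, and consider those $\tau'\in\mathcal T$ with $\tau\cap\tau'=\{(i_j,A_j):j\in J\}$. The number of choices for the label set of $\tau'$ is bounded by (b). For each choice, the probabilities $\PP(\tau'\setminus\tau\subseteq S)$ add up to at most $c_J$. As $\tau$ comes from a good tuple, we obtain
\begin{align*}
\sum_{\tau'\neq\tau,\ \tau'\cap\tau\neq\emptyset}\PP(\tau'\setminus\tau\subseteq S)
&\leq\sum_J|\HH|\,(3\cdot2^{-m})^{|J|}c_J\\
&=|\HH|\,2^{-n}\sum_J3^{|J|}R_J
\leq4n\cdot\frac{4^k}{4^{k+1}n}=1.
\end{align*}
Multiplying by $\PP(\tau\subseteq S)$ and summing over $\tau$ gives $\Delta\leq\mu$.

By Janson's inequality, $x$ has no representation of the required form with probability at most $e^{-3n/4}$. Hence some $x$ fails with probability at most $(2e^{-3/4})^n<1/2$. With positive probability $S$ therefore has both properties.
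\end{proof}

\begin{cor}
\label{cor: seeds}
There are a $k$-base $\G$ of $[n]$ and a covering system $\bA$ on $[n]$ with
\[
|\G|+k<(4n\cdot k!)^{1/k}\,2^m\qquad\text{and}\qquad|\bA|<(4n)^{1/k}\,k2^m.
\]
\end{cor}

\begin{proof}
We first deal with small sets. Let $\Sm$ be the family of all subsets of $[n]$ with at most $s=\lceil m/k\rceil$ elements. Every $x$ with $|x|<m$ is a union of $k$ members of $\Sm$. Since $n/s\leq k^2$, $ek^2\leq2^{0.6k}$ and $m\geq40k^2$, we have
\[
|\Sm|\leq(en/s)^s\leq2^{0.6(m+k)}\leq2^{0.7m}.
\]
All lower order terms will be absorbed by the following estimate. If $M\geq2^m$ and $N\leq M+k$, then
\begin{equation}
\label{eq: errors}
N+2\sqrt N+k|\Sm|+k\leq M+2kM^{0.7}<\Big(1+\frac1{4k}\Big)M\leq\Big(\frac43\Big)^{1/k}M.
\end{equation}
Here the strict inequality holds because $M^{0.3}\geq2^{12k^2}>8k^2$.

For the base, let $N$ be minimal with $\binom Nk\geq3n2^n$, and let $\HH$ consist of all $k$-subsets of $[N]$. From $\binom Nk\leq(eN/k)^k$ we get $N\geq k2^m/e\geq4k$. Thus $\binom Nk=\frac N{N-k}\binom{N-1}k\leq4n2^n$, which is (a). Condition (b) follows from
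\[
\binom{N-j}{k-j}\Big/\binom Nk\leq\Big(\frac kN\Big)^j\leq(3\cdot2^{-m})^j.
\]
Moreover $(N-k)^k/k!\leq\binom{N-1}k<3n2^n$, so $N\leq M+k$ for $M=(3n\cdot k!)^{1/k}2^m$. Let $\G$ consist of the non-empty sets which occur in $\Sm$ or in the set $S$ of Proposition~\ref{prop: cover}. Then $\G$ is a $k$-base, and \eqref{eq: errors} gives the first bound.

For the system, let $L$ be minimal with $L^k\geq3n2^n$ and put $N=kL$. Cut $[N]$ into $k$ classes of size $L$, and let $\HH$ consist of the $k$-sets meeting every class. Since $L\geq2^m$, we have $(L/(L-1))^k\leq4/3$, which gives (a). A $j$-set lies in at most $|\HH|L^{-j}$ members, which gives (b). Also $N\leq M+k$ for $M=(3n)^{1/k}k2^m$. Let $\A_j$ consist of $\Sm$ and of the sets which occur in $S$ with a label from the $j$-th class. Then $\bA$ is covering, and \eqref{eq: errors} gives the second bound.
\end{proof}

The first two theorems now follow quickly.

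\begin{proof}[Proof of Theorem~\ref{thm: main}]
The bound \eqref{eq: main} is the first part of Corollary~\ref{cor: seeds}. If $4n\cdot k!\leq k^k$, then its right hand side is at most $k2^{n/k}$, and \eqref{eq: f} gives $b(n,k)<f(n,k)$. For $k=16$ we have $40k^3=163840$ and $k^k/(4\cdot k!)>220000$. When $k$ increases by one, the second quantity is multiplied by $(1+1/k)^k$ and the first only by $(1+1/k)^3$. So the range is never empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fixed}]
Choose $n_0\equiv n\pmod k$ with $40k^3\leq n_0<40k^3+k$. Then $n_0\leq n$ and $4n_0<164k^3$. Corollary~\ref{cor: seeds} provides a seed on $[n_0]$ of size less than $(164k^3)^{1/k}k2^{n_0/k}$, and Lemma~\ref{lem: growth} yields \eqref{eq: fixed}.

Write $n=qk+r$ with $0\leq r<k$, and put $\theta=r/k$. By \eqref{eq: f},
\[
f(n,k)+k=e^{\psi(\theta)}\,k2^{n/k},\qquad\text{where }\psi(\theta)=\ln(1+\theta)-\theta\ln2.
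\]
We have $\psi(0)=\psi(1)=0$ and $\psi''\leq-1/4$ on $[0,1]$, so $\psi(\theta)\geq\theta(1-\theta)/8$. Suppose that $\min(r,k-r)\geq64\ln k$. Then $k\geq128\ln k$, which forces $k>164$. Hence
\[
k\psi(\theta)\geq\frac{\min(r,k-r)}{16}\geq4\ln k>\ln(164k^3),
\]
and comparison with \eqref{eq: fixed} gives $b(n,k)<f(n,k)$.
\end{proof}

\section{Bases and generators for large $k$}
\label{sec: large k}

We continue to write $m=n/k$, but no longer assume $n\geq40k^3$.

\subsection{Proof of Theorem~\ref{thm: asymptotic} (1) and (2)}

The union of bases on disjoint ground sets is again a base, so
\begin{equation}
\label{eq: subadditive}
b(n_1+n_2,k_1+k_2)\leq b(n_1,k_1)+b(n_2,k_2).
\end{equation}
This allows us to reach the values of $n$ below the range of Theorem~\ref{thm: main}.

\begin{lem}
\label{lem: small n}
If $m$ exceeds an absolute constant and $n<40k^3$, then
\[
b(n,k)\leq\Big(1+O\Big(\frac{\ln m}{\sqrt m}\Big)\Big)\frac ke\,2^m.
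\]
\end{lem}

\begin{proof}
Let $\ell=\lfloor\sqrt m/20\rfloor$. We may assume $\ell\geq16$, and $m<40k^2$ gives $\ell\leq k$. Write $k=\sum_ik_i$ with $\ell\leq k_i<2\ell$, and $n=\sum_in_i$ with integers $n_i$ satisfying $|n_i-mk_i|<1$. Since $40k_i^2<160\ell^2\leq0.4m$, we have $n_i\geq40k_i^3$. Also $n_i=O(\ell^3)$. Theorem~\ref{thm: main} and Stirling's formula give
\[
b(n_i,k_i)\leq(8n_i\cdot k_i!)^{1/k_i}\,2^m=\Big(1+O\Big(\frac{\ln\ell}{\ell}\Big)\Big)\frac{k_i}e\,2^m.
\]
Summing over $i$ and using \eqref{eq: subadditive} proves the lemma.
\end{proof}

In part (1), the lower bound is \eqref{eq: counting}. The upper bound is Lemma~\ref{lem: small n} if $n<40k^3$. Otherwise it follows from \eqref{eq: main}, because the hypotheses imply $k\to\infty$ and $(4n\cdot k!)^{1/k}=(1+o(1))k/e$.

For part (2), take $C$ so large that $Ck\leq k^k/(4\cdot k!)$ forces $k\geq16$, and that for $m\geq C$ the bound of Lemma~\ref{lem: small n} applies and is less than $k(2^m-1)$. The claim then follows from that lemma and \eqref{eq: f} if $n<40k^3$, and from Theorem~\ref{thm: main} otherwise. \qed

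\subsection{Proof of Theorem~\ref{thm: asymptotic} (3)}

We use entropy and reveal the members of the generator in a random order, as in the arguments of Radhakrishnan \cite{Rad} and of Linial and Luria \cite{LL}. Entropy $H$ is taken with natural logarithms, and $h$ is the binary entropy function. We need the elementary inequalities
\begin{equation}
\label{eq: entropy}
h(\pi)\leq\pi\ln(e/\pi)\leq\pi\ln(1/\omega)+\omega\qquad(0\leq\pi\leq1,\ \omega>0).
\end{equation}

Let $\G$ be a $k$-generator with $N$ members, and put $\lambda=\ln(N/k)$ and $s=\lfloor\sqrt m\rfloor$. By \eqref{eq: counting} we have $\lambda\geq m\ln2-1$. We may assume that $m$ is large, so that $2s\ln m\leq\lambda-1$.

For each $x\subseteq[n]$ fix a partition $\sigma(x)$ of $x$ into at most $k$ members of $\G$, and let $x$ be uniformly random. Call a member \emph{small} if it has at most $s$ elements, and \emph{large} otherwise. Let $y$ be the union of the small members of $\sigma(x)$, and let $\sigma'$ be the set of its large members. Denote the expected numbers of small and large members of $\sigma(x)$ by $\ell_0$ and $\ell_1$, so that $\ell_0+\ell_1\leq k$. Since $y$ and $\sigma'$ determine $x$,
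\begin{equation}
\label{eq: split}
n\ln2\leq H(y)+H(\sigma'\mid y).
\end{equation}
Applying \eqref{eq: entropy} with $\omega=m^{-2}$ to each coordinate of $y$, we get
\begin{equation}
\label{eq: small}
H(y)\leq2\ln m\cdot\E|y|+\frac n{m^2}\leq(\lambda-1)\ell_0+\frac km.
\end{equation}

For a large member $B$ let $\pi_B=\PP(B\in\sigma')$, and note that $\pi_B\leq\PP(B\subseteq x)=2^{-|B|}$. Give the large members independent uniform times $T_B\in[0,1]$, independent of $x$. Call $B$ \emph{free} if it meets neither $y$ nor a member of $\sigma'$ with an earlier time. By disjointness, every $B\in\sigma'$ is free.

Let $a_B(T)$ be the probability that $B$ is free, given $T_B=T$. If $B\notin\sigma'$ and $B\cap x\neq\emptyset$, then another member of $\sigma(x)$ meets $B$. For $B$ to be free, this member has to be large and to come later. Hence
\[
a_B(T)\leq\pi_B+2^{-|B|}+1-T\leq2^{-s}+1-T.
\]
Integrating, we find $\int_0^1\ln a_B(T)\,dT\leq-1+\varepsilon$, where
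\[
\varepsilon=(1+2^{-s})\ln(1+2^{-s})+2^{-s}s\ln2=O(1/m).
\]

We now apply the chain rule to the indicators of the events $B\in\sigma'$, in the order given by the times. In the term for $B$ we drop all conditioning except for $T_B$ and for whether $B$ is free. Using \eqref{eq: entropy} twice, the second time with $\omega=k/N$, we obtain
\begin{align*}
H(\sigma'\mid y)&\leq\sum_B\int_0^1a_B(T)\,h\Big(\frac{\pi_B}{a_B(T)}\Big)\,dT
\leq\sum_B\pi_B\Big(\ln\frac e{\pi_B}-1+\varepsilon\Big)\\
&\leq(\lambda-1)\ell_1+k+\varepsilon k.
\end{align*}
Together with \eqref{eq: split} and \eqref{eq: small}, this gives $n\ln2\leq k(\lambda+1/m+\varepsilon)$. Hence $\lambda\geq m\ln2-O(1/m)$, which is the assertion. \qed

\begin{rem}
A base which is closed under taking non-empty subsets is a generator, since overlaps can be removed. In the range of part (1), every such base is therefore larger than an optimal base by a factor of at least $e-o(1)$. If in addition $k$ divides $n$, then \eqref{eq: f} shows that $g(n,k)/b(n,k)\to e$.
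\end{rem}

\end{document}
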